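\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pth}{\operatorname{pth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ul}{\underline}

\title{An explicit Breen--Deligne resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write down, in all degrees, a functorial resolution of an abelian group
$A$ by finite sums of the groups $\Z[A^r]$ (Theorem~\ref{main} and
Corollary~\ref{classical}). The same formulas give a complex of finite type
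for the Quillen cohomology of commutative monoids with arbitrary coefficients
(Theorem~\ref{monoids}). The first differentials are listed in
Section~\ref{explicit}.
\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{Breen--Deligne resolution} is an exact sequence, functorial in the
abelian group $A$,
\begin{equation}\label{BD}
\cdots\to\bigoplus_{i}\Z[A^{r_{n,i}}]\to\cdots\to\Z[A]\to A\to 0,
\end{equation}
in which every sum is \emph{finite}. It expresses Ext groups of abelian
sheaves through the cohomology of their powers, and it is a basic tool for
group schemes and in condensed mathematics. Our aim is to write one down.

The known explicit complexes each miss one of the requirements. Those of
Eilenberg and Mac~Lane~\cite{EM51,EM53} are of finite type but are not exact.
Mac~Lane's resolution~\cite{ML} is exact but involves infinite sums. Partial
resolutions, valid in low degrees, appear in
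\cite[Exp.~VII, \S3.5]{SGA}, \cite{Br} and~\cite{BT}. The existence
of~(\ref{BD}) is a theorem of Deligne, proved in
\cite[Theorem~4.5 and the appendix to Lecture~IV]{Sch}. That proof rests on
finiteness theorems for Eilenberg--Mac~Lane spaces, and it specifies neither
the summands nor the differential. In the Liquid Tensor Experiment the
resolution was therefore replaced by an explicit complex that is not
exact~\cite{CT}. As far as we know, the problem of giving~(\ref{BD})
explicitly has remained open.

We work with an arbitrary commutative monoid $A$, written additively. Let
$A^\gp$ be its group completion. Let $I\subset\Z[A]$ be the augmentation
ideal, with basis $\bar a:=[a]-[0]$, $a\ne0$, and define $\rho:I\to A^\gp$ by
$\rho(\bar a)=a$. Note that $I^{\otimes r}$ is a natural direct summand of
$\Z[A^r]$.

\begin{definition}\label{cell}
A \emph{cell} is a tuple $c=(g;g^1,\dots,g^q)$, $q\ge0$, where $g$ is a
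finite, possibly empty, sequence of positive integers and each $g^i$ is a
nonempty finite sequence of integers $\geq2$. Write $|g|$ for the sum of a
sequence and $l(g)$ for its length. The \emph{degree}, \emph{arity} and
\emph{multiplicity} of $c$ are
\[
\deg c:=|g|+\sum_i(|g^i|+1),\qquad r(c):=l(g)+1,\qquad
w(c):=\prod_i(l(g^i)+1).
\]
\end{definition}

\begin{theorem}\label{main}
For every commutative monoid $A$, the groups
\[
C_n(A):=\bigoplus_{\deg c=n}I^{\otimes r(c)},
\]
with the differential $\partial$ given by formula~(\ref{formula}) and the
augmentation $\rho$, form a functorial resolution of $A^\gp$. In degree $n$
there are at most $2^n$ summands, each of arity at most $n+1$.
\end{theorem}

The numbers of summands are $1,1,2,5,10,21,44,\dots$ The bound on the arity
cannot be improved when $n+1$ is a prime power (Proposition~\ref{sharp}).
The proof of the theorem is elementary and does not use Deligne's result.

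There is a parallel problem for the Quillen cohomology of commutative
monoids. Its coefficients are the Beck modules, which are the $A$-graded
$\Z[A]$-modules $B=\bigoplus_{a\in A}B_a$. Grillet's symmetric cochains
compute the first few groups~\cite{Gr}. The Harrison complex computes all of
them if the coefficients are rational~\cite{AKM}, and there is a description
by functor homology~\cite{KP}. We know of no earlier complex of finite type
that works for all degrees and all coefficients.

\begin{theorem}\label{monoids}
The homogenized differential~(\ref{homog}) makes $\Z[A]\otimes C(A)$ a
functorial complex of free $A$-graded $\Z[A]$-modules, quasi-isomorphic to
the cotangent complex of $\Z[A]$ over $\Z$. Consequently, the Quillen
cohomology of $A$ with coefficients in $B$ is computed by a complex whose
$n$-cochains are the finite families of functions
\[
f_c(a_1,\dots,a_{r(c)})\in B_{w(c)(a_1+\cdots+a_{r(c)})},\qquad\deg c=n,
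\]
that vanish whenever some $a_i$ is $0$.
\end{theorem}

Our strategy resembles Markl's resolution of the \textsc{prop} for
bialgebras~\cite{M}, whose language we borrow. He first resolves a degenerate structure, obtained by
discarding one half of the compatibility axiom. He then restores the
discarded terms by a perturbation. These terms are \emph{fractions}:
operations that comultiply, regroup and multiply. The perturbation is finite
because it takes place among elements with a prescribed number of directed
paths, a count that goes back to Kontsevich, see~\cite{MV}. Now $\Z[A]$ is a
commutative and cocommutative bialgebra, and the maps in~(\ref{BD}) are
operations of such bialgebras. In these terms, our strategy reads as follows.

\medskip\noindent
{\bf Principle.} \emph{The summands of the resolution should be read off from
a degenerate complex that uses only the multiplication of $\Z[A]$. The
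comultiplication should enter as a perturbation by fractions, kept finite by
counting paths.}
\medskip

{\bf Step 1.} We enlarge Mac~Lane's resolution to a complex $M(A)$ with
differential $D_0+D_1$, where $D_1$ collects the fractions. The enlargement
makes it possible to pair off, along components of $D_0$, all summands except
those indexed by cells.

{\bf Step 2.} We show that the cancellation survives the perturbation $D_1$
and takes finitely many steps. This yields the formula for $\partial$.
\medskip

The cubes and their product in Section~\ref{grids} are those
of~\cite{EM51,ML}, and the cells with $q=0$ are those of the iterated bar
construction~\cite{EM53}. The cancellation is an instance of algebraic Morse
theory~\cite{Bro,Sk}. In a single direction, our pairing is the usual one on
the bar complex of a polynomial ring or of a tensor product. The new
ingredient is a complex that carries both this pairing and an associative
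product.

\section{Structure of grid complexes}\label{grids}

For a finite set $X$ we have
\[
\Z[A^X]=\Z[A]^{\otimes X}=\bigoplus_{S\subset X}I^{\otimes S},
\]
with the unit $[0]$ in the places outside $S$. Elements of $I^{\otimes S}$
have \emph{support} $S$. A map $f:X\to X'$ acts by multiplying the factors in
each fibre, and it carries $I^{\otimes S}$ into $I^{\otimes f(S)}$. For
$Z\subset X$, let $\kappa_Z$ be the operator that replaces the entries in $Z$
by $0$. It is the identity on $I^{\otimes S}$ if $S\cap Z=\emptyset$, and
zero otherwise. Put $\ul p:=\{1,\dots,p\}$.

\begin{definition}
A \emph{grid} is a set
\[
G=\ul{p_1}\times\ul{p_2}\times\cdots\times\{0,1\}^\ell,
\]
where $\ell\ge0$, all $p_j\ge1$, and almost all $p_j=1$. Its dimension is
$\ell+\sum_j(p_j-1)$. It is a \emph{cube} if all $p_j=1$. A \emph{slice} is a
subset obtained by fixing one coordinate. The slices obtained by fixing the
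coordinate in $\ul{p_j}$ are the \emph{layers in direction $j$}. A subset of
$G$ is \emph{full} if it meets every slice.
\end{definition}

A grid has $\dim G$ \emph{faces} $d_1,d_2,\dots$, which are surjections onto
grids of dimension one less. First come the $p_1-1$ maps that merge two
adjacent layers in direction $1$, in their natural order. Then come those of
direction $2$, and so on. The last $\ell$ faces forget one cube coordinate
each. Faces take full sets to full sets, and $d_id_j=d_{j-1}d_i$ for $i<j$.
Hence
\[
T(A):=\bigoplus_G\ \bigoplus_{S\subset G\text{ full}}I^{\otimes S},\qquad
d:=\sum_i(-1)^id_i,
\]
is a chain complex, graded by $\dim G$. The cubes span a subcomplex $Q(A)$.

Replacing each coordinate $c\in\ul{p_j}$ by the string $1^{c-1}0^{p_j-c}$
embeds $G$ in the cube of the same dimension. This \emph{staircase map}
preserves fullness and commutes with each $d_i$. It therefore defines a
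natural chain map $m:T(A)\to Q(A)$, which is the identity on $Q(A)$.

For finite sets $X,Y$, define
\[
*:\Z[A^X]\otimes\Z[\N^Y]\to\Z[A^{X\times Y}],\qquad
[(a_x)]*[(c_z)]:=[(c_za_x)_{(x,z)}].
\]
This operation is a fraction: it comultiplies each entry, regroups the copies
and multiplies them. If $G$ is a grid and $Y$ is a cube, then $G\times Y$ is
a grid whose cube coordinates are those of $G$ followed by those of $Y$.

\begin{lemma}\label{product}
The product $*$ makes $Q(\N)$ a differential graded (dg) ring with unit
$y:=[1]-[0]$. It makes $T(A)$ a right dg module over $Q(\N)$, and $m$ is a
map of modules.
\end{lemma}

\begin{proof}
The part of $\Z[A^G]$ with full support is the intersection of the kernels of
$\kappa_Z$ over all slices $Z$. We have
\[
\kappa_{Z\times Y}(\xi*\eta)=\kappa_Z\xi*\eta,\qquad
\kappa_{G\times Z}(\xi*\eta)=\xi*\kappa_Z\eta,
\]
so $*$ preserves fullness. The expression $c_za_x$ is additive in each
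variable, so $*$ commutes with maps of $X$ and with maps of $Y$. (For maps of
$X$, this is the compatibility axiom of the bialgebra $\Z[A]$.) The Leibniz
rule and the identity $m(\xi*\eta)=m(\xi)*\eta$ follow. Associativity is
clear. Finally, $\xi*y=\xi-\kappa_G\xi=\xi$, and likewise $y*\eta=\eta$.
\end{proof}

For $k\in T(\N)$ put $\xi*k:=\xi*m(k)$. By Lemma~\ref{product}, this makes
$T(\N)$ a dg ring without unit that acts on $T(A)$, and
$m:T(\N)\to Q(\N)$ is multiplicative.

Let $F$ be a free commutative monoid with basis $(e_s)$, ordered
coordinatewise. Then $\Z[F]$ is the polynomial ring on $y_s:=\bar e_s$. So
$T(F)$ has a basis of monomials with full support. The \emph{weight}
$\wt\in F$ of a monomial is its multidegree in the $y_s$. Both $d$ and $m$
preserve the weight.

Since $[a]=\prod_s(1+y_s)^{a_s}$, the monomials of weight $\le v$ in
$\Z[F^X]$ span the same subgroup as the elements $[(a_x)]$ with
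$\sum_xa_x\le v$. Hence, for monomials $\xi\in T(F)$ and $k\in T(\N)$,
\begin{equation}\label{weight}
\text{every monomial of $\xi*k$ has weight at most $\wt(k)\wt(\xi)$.}
\end{equation}

The map $\rho:T_0(\N)=I\to\Z$, extended by zero to positive degrees, is a
map of dg rings. It takes $y$ to $1$ and kills all other monomials. Its
kernel $J\subset T(\N)$ is thus a dg ideal, spanned by the monomials of
weight $\geq2$.

\section{A resolution -- first attempt}

Let $M(A):=\bigoplus_{q\ge0}T(A)\otimes J^{\otimes q}$ be the bar
construction. We write its elements as $\xi\langle k_1|\cdots|k_q\rangle$
and put $\delta_i:=\deg\xi+\sum_{j\le i}(\deg k_j+1)$. Such an element has
degree $\delta_q$. The differential is $D=D_0+D_1$, where
\begin{equation}\label{D}
\begin{aligned}
D_0\,\xi\langle k_1|\cdots|k_q\rangle
&=d\xi\langle k_1|\cdots|k_q\rangle
-\sum_{i=1}^q(-1)^{\delta_{i-1}}\xi\langle\cdots|dk_i|\cdots\rangle,\\
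D_1\,\xi\langle k_1|\cdots|k_q\rangle
&=(-1)^{\delta_0}(\xi*k_1)\langle k_2|\cdots|k_q\rangle
+\sum_{i=1}^{q-1}(-1)^{\delta_i}\xi\langle\cdots|k_i*k_{i+1}|\cdots\rangle .
\end{aligned}
\end{equation}
The degenerate complex of our Principle is $(M(A),D_0)$. We have $M_0(A)=I$
and $DM_1(A)\subset I^2$, so $\rho$ is an augmentation of $M(A)$.

For a free monoid $F$, give $\xi\langle k_1|\cdots|k_q\rangle$ the weight
$\wt(k_1)\cdots\wt(k_q)\wt(\xi)$. By~(\ref{weight}), the monomials of weight
$\le v$ span a subcomplex $M(F)_{\le v}$.

\begin{proposition}\label{acyclic}
For each $v\in F$, the augmentation $\rho$ is a quasi-isomorphism from
$M(F)_{\le v}$ to $\bigoplus_{e_s\le v}\Z e_s$.
\end{proposition}

We prove this in Section~\ref{ac}. It says that $M$ is exact in a strong
sense. However, $M$ is far from being of finite type: already $M_1(A)$
contains a summand $I\langle y^a\rangle$ for every $a\ge2$. Nor can one simply
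discard the terms whose weight is large for their degree, because $D_0$
lowers the degree and keeps the weight. The superfluous terms have to be
cancelled in pairs.

\section{Reduced words}\label{reduced}

A \emph{word} $u=(S;k_1,\dots,k_q)$ consists of a full subset $S$ of a grid,
called the \emph{head letter}, and monomials $k_i\in J$, called the
\emph{tail letters}. Thus $M(A)$ is the direct sum of the groups
$I^{\otimes S}$ over all words. We regard a tail letter as a multiset of
points of its grid.

Fix one letter. Let $P_1$ be its points, counted with multiplicity. For
$j\ge2$, let
\[
P_j\subset\ul{p_j}\times\ul{p_{j+1}}\times\cdots\times\{0,1\}^\ell
\]
be the \emph{set} obtained by forgetting the first $j-1$ coordinates. Order
each $P_j$ lexicographically, the first coordinate being the most
significant. An element of $P_j$ has a layer in $\ul{p_j}$ and a
\emph{parent} in $P_{j+1}$. Listing the parents layer by layer, we encode
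direction $j$ by a sequence
\[
(L_1|\cdots|L_{p_j})
\]
of nonempty subsets of $P_{j+1}$. The one exception is direction $1$ of a
tail letter, where the $L_i$ are multisets. For $e,e'\in P_{j+1}$, let
$e\rhd e'$ mean $e>e'$ in this exceptional case, and $e\ge e'$ in all other
cases.

\begin{definition}\label{types}
Let $b\ge0$ be maximal such that $L_1,\dots,L_b$ are singletons
$e_1\rhd\cdots\rhd e_b$. Direction $j$ is \emph{reduced} if $b=p_j$.
Otherwise put $e:=\min L_{b+1}$. The direction is \emph{splittable} if $b=0$
or $e_b\rhd e$, and \emph{mergeable} otherwise.

A word is \emph{reduced} if all directions of all its letters are reduced.
For any other word, take the first letter that has a non-reduced direction,
and the first such direction in it. We call this direction \emph{active},
and we call the word splittable or mergeable according to its type.
\end{definition}

In a splittable direction, $L_{b+1}$ has at least two elements, by the
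maximality of $b$. To \emph{split} a splittable word is to replace the layer
$L_{b+1}$ of the active direction by the two layers $(e\,|\,L_{b+1}-e)$. Here
one copy of $e$ is removed, and the other coordinates of all points are kept.

\begin{lemma}\label{bijection}
Splitting is a bijection from splittable words to mergeable words. It raises
the degree by one, and it identifies the ordered sets $P_i$ of the two words,
together with their parent maps.
\end{lemma}

\begin{proof}
Let $j$ be the active direction. The sets $P_i$ with $i>j$ do not change.
The order of $P_j$ is preserved because $e$ is the least element of its
layer. The orders of $P_{j-1},\dots,P_1$ are then preserved in turn, so the
earlier directions stay reduced. The new sequence begins with
$e_1\rhd\cdots\rhd e_b\rhd e$, and $e\rhd\min(L_{b+1}-e)$ fails. So the new
word is mergeable.

Conversely, in a mergeable direction we have $e_b<\min L_{b+1}$, with
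equality allowed in the exceptional case. Merging layers $b$ and $b+1$
therefore preserves all the orders and produces a layer with minimum $e_b$.
The resulting word is splittable, and the two operations are mutually
inverse.
\end{proof}

\begin{lemma}\label{cells}
Reduced words of degree $n$ correspond bijectively to cells $c$ of degree
$n$. The head letter has $r(c)$ points, and the product of the weights of the
tail letters is $w(c)$.
\end{lemma}

\begin{proof}
In a reduced letter, each layer in direction $j$ contains exactly one element
of $P_j$, so $P_j\cong\ul{p_j}$. For large $j$, the set $P_j$ is the
projection of the letter to $\{0,1\}^\ell$, and it has one element. Fullness
forces $\ell=0$.

The letter is thus a tower of weakly order-reversing surjections
$\ul{p_1}\to\ul{p_2}\to\cdots$. For $1\le i<p_1$, let $g_i$ be the last $j$
for which $i$ and $i+1$ have different images in $\ul{p_j}$. The tower is
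determined by $(g_i)$, and every sequence of positive integers occurs. Since
$p_j-1=\#\{i:g_i\ge j\}$, the grid has dimension $\sum g_i$. For a tail
letter, the additional conditions are that $p_1\ge2$ and that
$\ul{p_1}\to\ul{p_2}$ is injective. They say that the sequence is nonempty
and that all $g_i\ge2$.
\end{proof}

We may now write $M=C\oplus U\oplus V$, where $C$, $U$ and $V$ collect the
reduced, splittable and mergeable words. Let $\pi:M\to C$ be the projection.

Let $u$ be splittable and let $u'$ be the split word. The face that merges
the two new layers is a bijection between the head letters. It gives a
component of $D_0$ from $u'$ to $u$, equal to the identity of
$I^{\otimes S}$ up to the sign prescribed by~(\ref{D}). Define $h$ on the
summand of $u$ as the inverse of this signed identity, and put $h=0$ on
$C\oplus V$.

The \emph{path count} of a word is
\[
\pth(u):=|S|\cdot\wt(k_1)\cdots\wt(k_q).
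\]
Its \emph{height} is the largest $j$ such that $p_j>1$ in some letter, or $0$
if there is no such $j$. There are only finitely many words of given degree
with bounded height and bounded path count. Let $\nu_n$ be the number of
words of degree $n-1$, height $\le n$ and path count $\le2^n$. The
differential of Theorem~\ref{main} is
\begin{equation}\label{formula}
\partial:=\pi\,(1-Dh)^{\nu_n}D\ :\ C_n(A)\longrightarrow C_{n-1}(A).
\end{equation}

Put differently, one applies $D$, replaces each splittable term $z$ by
$z-Dhz$ until none is left, and deletes the mergeable terms. No choices are
involved. The exponent $\nu_n$ is only a crude bound for the number of
rounds.

\section{Explicit calculations}\label{explicit}

We write $(\alpha_1|_{g_1}\alpha_2|_{g_2}\cdots)$ for an element of the
summand with head $g$, where $\alpha_i\in I$, and we abbreviate $|_1$ to $|$.
The tail letters follow in angle brackets. In degrees $\le3$,
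formula~(\ref{formula}) gives
\begin{align*}
\partial(\alpha|\beta)&=-\alpha\beta,\\
\partial(\alpha|\beta|\gamma)&=-(\alpha\beta|\gamma)+(\alpha|\beta\gamma),\\
\partial(\alpha|_2\beta)&=(\alpha|\beta)-(\beta|\alpha),\\
\partial(\alpha|\beta|\gamma|\delta)&=-(\alpha\beta|\gamma|\delta)
 +(\alpha|\beta\gamma|\delta)-(\alpha|\beta|\gamma\delta),\\
\partial(\alpha|\beta|_2\gamma)&=-(\alpha\beta|_2\gamma)-(\alpha|\beta|\gamma)
 +(\alpha|\gamma|\beta)-(\gamma|\alpha|\beta),\\
\partial(\alpha|_2\beta|\gamma)&=(\alpha|_2\beta\gamma)-(\alpha|\beta|\gamma)
 +(\beta|\alpha|\gamma)-(\beta|\gamma|\alpha),\\
\partial(\alpha|_3\beta)&=-(\alpha|_2\beta)-(\beta|_2\alpha),\\
\partial(\bar a\langle2\rangle)&=(\bar a|_2\bar a).
\end{align*}
These are the familiar first terms, with $I^{\otimes r}$ in place of
$\Z[A^r]$. For instance, the first line reads
$\partial(\bar a|\bar b)=\bar a+\bar b-\overline{a+b}$. The last line is the
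first one in which $D_1$ takes part.

\begin{example}
Let subscripts denote positions in the grid $\ul2\times\ul2$. Then
$(\alpha|_2\beta)=\alpha_{12}\beta_{21}$, and
\[
D(\alpha_{12}\beta_{21})=-z+(\alpha|\beta),
\]
where $z$ has both entries in a single layer of direction $1$. The term $z$
is splittable, and it splits to $\beta_{11}\alpha_{22}$. Since
$D(\beta_{11}\alpha_{22})=-z+(\beta|\alpha)$, one round replaces $z$ by
$(\beta|\alpha)$. This gives the third formula.

The tail letter $\langle2\rangle$ is $k=y_{12}y_{21}$. The letter
$k'=y_{11}y_{22}$ is mergeable, and $dk=dk'$. By Proposition~\ref{morse}
below, $\partial(\bar a\langle2\rangle)$ is therefore the reduction of the
fraction $\bar a*(k-k')$. This is a difference of two squares, with $\bar a$
at both ends of the antidiagonal and of the diagonal, respectively. The first
square reduces to $(\bar a|_2\bar a)$ and the second to $0$.
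\end{example}

\section{Calculus of words}

We now carry out Step~2. Fix $s\ge n+1$ and $N\geq 1$. Let $\mathcal W$ be
the finite set of words of degree $n$, height $\le s$ and path count $\le N$.

\begin{lemma}\label{triangular}
There is a partial order on $\mathcal W$ with the following property. If
$u\in\mathcal W$ is splittable and $z$ lies in its summand, then $Dhz-z$
involves only words of $\mathcal W$, and the splittable ones among them are
smaller than $u$.
\end{lemma}

\begin{proof}
\emph{The set $\mathcal W$ is stable.} Splitting preserves the path count,
and $D_0$ does not increase it. Neither does $D_1$. For the products
$k_i*k_{i+1}$ this is~(\ref{weight}), and every support occurring in
$\xi*k_1$ has at most $|S|\wt(k_1)$ points.

The operator $D$ does not increase the height. Let $j$ be the active
direction of $u$. If $j\ge2$, then $|P_j|\ge2$, since otherwise direction $j$
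would be reduced. The earlier directions are reduced, so
$p_i=|P_i|\ge2$ for $i<j$. Hence $j-1\le n$, and splitting keeps the height
at most $s$.

\emph{The order.} For a letter, let $W_j$ be the sequence of the ranks in
$P_{j+1}$ of the parents of the elements of $P_j$, taken in order. In other
words, $W_j$ is the concatenation of the layers $L_i$, each written
increasingly. The \emph{complexity} of a word is the following list, compared
lexicographically:
\begin{enumerate}
\item[(i)] the number $q$ of tail letters;
\item[(ii)] the sum of the numbers $\ell$ over all letters;
\item[(iii)] the sum of $|P_j|$ over all letters and all $j\le s$;
\item[(iv)] letter by letter, the sequences $W_s,W_{s-1},\dots,W_1$.
\end{enumerate}
We order $\mathcal W$ by complexity. By Lemma~\ref{bijection}, the split word
$u'$ has the same complexity as $u$.

\emph{The terms of $D$ on $u'$.} The terms of $D_1$ lower (i). The faces that
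forget a cube coordinate lower (ii). Every other term merges two adjacent
layers $L,L'$ in some direction $i$. If this lowers $|P_i|$, it lowers (iii).
If not, all the $P_j$ are mapped bijectively, the $W_j$ with $j>i$ are
unchanged, and $W_i$ changes by sorting the block $LL'$. So the complexity
drops unless $\max L\le\min L'$. In that last case the orders of all the
$P_j$ are preserved, and we call the merge \emph{neutral}.

Two singleton layers $e\rhd e'$ never admit a neutral merge. Indeed, if
$e>e'$ the block is not sorted. If $e=e'$, we are not in the exceptional
case, and the merge lowers $|P_i|$. Hence no neutral merge of $u'$ occurs in
a letter or a direction preceding the active one. None occurs among the first
$b+1$ layers of the active direction either, where $b$ is the number attached
to $u$ in Definition~\ref{types}.

The merge of layers $b+1$ and $b+2$ contributes exactly $z$. Any other
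neutral merge leaves the preceding directions reduced. In the active
direction, it keeps the first $b+1$ layers and the minimum of the next one.
Its result is therefore mergeable.
\end{proof}

\begin{proposition}\label{morse}
We have $M=C\oplus V\oplus DV$, and $V\oplus DV$ is an acyclic subcomplex.
The differential induced on $C\cong M/(V\oplus DV)$ is~(\ref{formula}). For a
free monoid $F$, the projection restricts to a quasi-isomorphism
$M(F)_{\le v}\to C(F)_{\le v}$ for every $v$.
\end{proposition}

\begin{proof}
Let $\varphi:V\to U$ be the $U$-component of $D$. Every word lies in some set
$\mathcal W$. By Lemma~\ref{triangular}, $\varphi h$ is the identity of $U$
plus a locally nilpotent map. Since $h:U\to V$ is bijective, so is $\varphi$.
Hence $D$ is injective on $V$, and $DV$ is a complement to $C\oplus V$. This
proves the first assertion.

The operator $1-Dh$ does not change a class modulo $DV$. By
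Lemma~\ref{triangular}, its $|\mathcal W|$-th power takes any element
supported on $\mathcal W$ into $C\oplus V$. A cell of degree $n$ has height
$\le n$ and path count $r(c)w(c)\le2^n$. Its image under $D$ is thus
supported on the set of words counted by $\nu_n$, which
gives~(\ref{formula}).

Finally, $h$, $h^{-1}$ and the projections onto $C$, $U$, $V$ preserve the
weight, and $D$ does not increase it. So the whole argument applies to
$M(F)_{\le v}$.
\end{proof}

\section{Acyclicity of the bar complex}\label{ac}

Throughout this section $F$ is a free commutative monoid. A subscript
$v\in F$ denotes the part of weight exactly $v$.

\begin{lemma}\label{mixed}
If $v$ has at least two nonzero coordinates, then $Q(F)_v$ is acyclic.
\end{lemma}

\begin{proof}
Choose $s$ with $v_s\ne0$. Factor a monomial $x\in Q(F)_v$ as $x'x''$, where
$x'$ involves only $y_s$ and $x''$ does not involve $y_s$. Both factors are
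nonconstant. Add a new first cube coordinate. Let $\sigma x$ be the monomial
that has $x'$ where this coordinate is $0$, and $x''$ where it is $1$. Its
support is full. We have $d_1\sigma=1$ and $d_{i+1}\sigma=\sigma d_i$, so
$d\sigma+\sigma d=-1$.
\end{proof}

\begin{lemma}\label{stair}
The map $m:T(F)_v\to Q(F)_v$ is a quasi-isomorphism for every $v$.
\end{lemma}

\begin{proof}
As $m$ is a retraction, it suffices to show that $T(F)_v/Q(F)_v$ is acyclic.
Filter it by $\sum_j(p_j-1)$. This filtration is exhaustive and bounded
below, and only the cube faces survive in the associated graded complex.

Fix $(p_j)\ne(1,1,\dots)$ and put $X=\prod_j\ul{p_j}$. A monomial on
$X\times\{0,1\}^\ell$ is the same as a monomial on $\{0,1\}^\ell$ for the
free monoid $F^X$. Up to a shift and a sign, the graded piece belonging to
$(p_j)$ is a sum of complexes $Q(F^X)_{v'}$. Here $v'\in F^X$ runs over the
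elements with sum $v$ whose support in $X$ meets every layer. Some direction
has two layers, so $v'$ has at least two nonzero coordinates, and
Lemma~\ref{mixed} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{acyclic}]
Let $\bar Q:=J\cap Q(\N)$. For a right dg module $K$ over $Q(\N)$, let $B(K)$
be the bar construction~(\ref{D}) with $\bar Q$ in place of $J$. The map $m$
and the inclusions $\N e_s\subset F$ give chain maps
\[
M(F)_{\le v}\longrightarrow B(Q(F))_{\le v}\longleftarrow
\bigoplus_sB(Q(\N e_s))_{\le v},
\]
compatible with $\rho$.

Filter all three complexes by the number $q$ of tail letters. The associated
graded complexes carry the differential $D_0$. They are direct sums of tensor
products of homogeneous pieces, which are complexes of free abelian groups.
By Lemmas~\ref{stair} and~\ref{mixed} and the K\"unneth formula, both maps
are quasi-isomorphisms.

The summands on the right with $v_s=0$ vanish. Each of the others is a part
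of $B(Q(\N))$, the normalized bar resolution of $\Z$ over the augmented dg
ring $Q(\N)=\Z y\oplus\bar Q$. The standard contraction of this resolution
onto $\Z y$ sends $\xi\langle k_1|\cdots\rangle$ to
$\pm y\langle\xi|k_1|\cdots\rangle$ for $\xi\in\bar Q$, and to zero for
$\xi=y$. It preserves the weight, because $\wt(y)=1$. So each of these
summands is quasi-isomorphic to $\Z e_s$.
\end{proof}

\section{Some generalities on the size of resolutions}

We first pass from the summands $I^{\otimes r}$ to the traditional form.

\begin{corollary}\label{classical}
Theorem~\ref{main} yields an explicit resolution~(\ref{BD}) with
$r_{n,i}\le n+1$.
\end{corollary}

\begin{proof}
Put $E_{-1}=0$. Suppose that $E_{n-1}$ is a finite sum of functors
$I^{\otimes r}$ with $0\le r\le n$. Enlarge each summand $I^{\otimes r}$ of
$C_n\oplus E_{n-1}$ to
$\Z[A^r]=\bigoplus_{S\subset\ul r}I^{\otimes S}$, and let $E_n$ be the sum of
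the added terms. Place $C_n\oplus E_{n-1}\oplus E_n$ in degree $n$. Extend
$\partial$ by zero on $E_n$, and by the identity from $E_{n-1}$ to its copy
in degree $n-1$. This adds a contractible complex to $C$.
\end{proof}

The following bound uses a standard argument of functor homology,
see~\cite{FLS}.

\begin{proposition}\label{sharp}
If $n+1$ is a power of a prime $p$, then every resolution~(\ref{BD}) has a
summand with $r_{n,i}\ge n+1$.
\end{proposition}

\begin{proof}
We work with functors from finitely generated free abelian groups to abelian
groups. The functor $A\mapsto\Z[A^r]$ is projective, and maps from it to a
functor $K$ correspond to elements of $K(\Z^r)$. Let $\Lambda^i$ and $S^i$
denote the exterior and symmetric powers of $A/pA$. If all $r_{n,i}\le n$,
then $\Ext^n(\mathrm{Id},\Lambda^{n+1})=0$, because $\Lambda^{n+1}$ vanishes
on $\Z^r$ for $r\le n$.

On the other hand, Pirashvili's vanishing lemma states that
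$\Ext^*(\mathrm{Id},K\otimes K')=0$ whenever $K(0)=K'(0)=0$. The exact Koszul
complex
\[
0\to\Lambda^{n+1}\to\Lambda^n\otimes S^1\to\cdots\to\Lambda^1\otimes S^n
\to S^{n+1}\to0
\]
then gives
$\Ext^n(\mathrm{Id},\Lambda^{n+1})\cong\Hom(\mathrm{Id},S^{n+1})$. This group
contains the nonzero map $a\mapsto a^{n+1}$, a contradiction.
\end{proof}

\section{Proofs of the main theorems and final remarks}

Let $F_\bullet\to A$ be a simplicial resolution by free commutative monoids,
for example the cotriple resolution. Then $F_\bullet^r\to A^r$ is a weak
equivalence for each $r$. Since $C_n$ is a sum of natural direct summands of
the functors $\Z[(-)^r]$,
\begin{equation}\label{descent}
C_n(F_\bullet)\to C_n(A)\quad\text{is a weak equivalence for every $n$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cells} and Proposition~\ref{morse}, $C$ is a functorial complex
with the stated terms. For a free monoid $F$, take the union over all $v$ in
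Propositions~\ref{acyclic} and~\ref{morse}. This shows that $C(F)$ resolves
$F^\gp$. By~(\ref{descent}), it remains to see that
$F_\bullet^\gp\to A^\gp$ is a weak equivalence.

This fact is well known, and we recall the reason. Consider the category with
objects $(a,b)\in A\times A$ and with one arrow $(a,b)\to(a+c,b+c)$ for each
$c\in A$. Its components are the elements of $A^\gp$. Each component is
filtered: two of its objects have a common target by commutativity, and
parallel arrows out of $(a,b)$ are equalized by the arrow $c=a$. So its nerve
is naturally equivalent to the discrete set $A^\gp$. The set of $i$-simplices
of this nerve is $A^{i+2}$. Hence the nerves for $F_\bullet$ and for $A$ are
weakly equivalent, as required.

The arity of a cell of degree $n$ is at most $|g|+1\le n+1$. The generating
function of the cells by degree is
\[
\frac{1-x}{1-2x}\cdot\Bigl(1-\frac{x^3}{1-x-x^2}\Bigr)^{-1}
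=\frac1{1-2x}-\frac{x+x^2}{1-x-x^2-x^3},
\]
and its $n$-th coefficient is at most $2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monoids}]
Put $L(A):=\Z[A]\otimes C(A)$, and write $t^a$ for the basis of the first
factor. As a $\Z[A]$-module, $L(A)$ is free on the elements
$z=\bar a_1\otimes\cdots\otimes\bar a_r$, with all $a_i\ne0$, of the summands
indexed by cells $c$. Give $z$ the $A$-degree
$\|z\|:=w(c)(a_1+\cdots+a_r)$.

For a free monoid $F$, the elements $z$ with $\|z\|\le v$ form a basis of
$C(F)_{\le v}$. So if $\partial z=\sum_in_iz_i$ in this basis, then
$\|z_i\|\le\|z\|$, and we may set
\begin{equation}\label{homog}
\partial^Lz:=\sum_in_i\,t^{\|z\|-\|z_i\|}z_i .
\end{equation}
The substitution $t^a\mapsto1$ identifies $L(F)_v$ with the complex
$C(F)_{\le v}$. Hence $\partial^L$ has square zero and is natural for maps of
free monoids.

For general $A$, define $\partial^Lz$ as the image of~(\ref{homog}) for the
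generic element $\bar e_1\otimes\cdots\otimes\bar e_r$ under the map
$\N^r\to A$, $e_i\mapsto a_i$. If some $a_i=0$, this map factors through
$\N^{r-1}$, where the image vanishes by the free case. It follows that
$\partial^L$ is natural for all maps of monoids, and therefore has square
zero.

For free $F$, map $L_0(F)$ to the module of K\"ahler differentials
$\Omega_{\Z[F]}$ by $\bar a\mapsto dt^a$. In degree $v$ the target has the
basis $t^v\,d\log t^{e_s}$, $e_s\le v$, and the map is $\rho$. By
Propositions~\ref{acyclic} and~\ref{morse}, $L(F)\to\Omega_{\Z[F]}$ is a
quasi-isomorphism. Both sides are bounded below complexes of free modules, so
it remains one after any base change. Together with~(\ref{descent}), this
gives quasi-isomorphisms of $A$-graded total complexes
\[
L(A)\longleftarrow\Z[A]\otimes_{\Z[F_\bullet]}L(F_\bullet)\longrightarrow
\Z[A]\otimes_{\Z[F_\bullet]}\Omega_{\Z[F_\bullet]} .
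\]

The right-hand side is the cotangent complex, because $\Z[F_\bullet]$ is a
simplicial resolution of $\Z[A]$ by polynomial rings. Its graded
homomorphisms to $B$ are the derivations from $F_\bullet$ to $B$, whose
cohomology is by definition the Quillen cohomology. All three complexes are
bounded below and consist of free graded modules. So we may use $L(A)$
instead, and its graded homomorphisms to $B$ are the families $(f_c)$ of the
statement.
\end{proof}

\medskip\noindent
{\bf Final remarks and problems.} The matrices that occur in $\partial$ have
nonnegative entries, so the inverse of the group $A$ is never used. The path
count plays two roles. It confines the perturbation to a finite set of words.
In its refined form, the weight, it supplies the exponents in~(\ref{homog})
and so allows the passage from groups to monoids.

We end with four questions.

(1) Is there a direct combinatorial rule for the coefficients of $\partial$
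that avoids the iteration in~(\ref{formula})?

(2) How few summands of arity $\le n+1$ can a resolution have in degree $n$?
In particular, is polynomial growth possible?

(3) Does Proposition~\ref{sharp} hold for every $n$?

(4) Is there a similar explicit complex of finite type for the
Andr\'e--Quillen cohomology of arbitrary commutative rings?

\begin{thebibliography}{99}

\bibitem{AKM} B.~Agrawalla, N.~Khlaif and H.~Miller, \emph{The
Andr\'e--Quillen cohomology of commutative monoids}, preprint.

\bibitem{BT} C.~Bertolin and A.~E.~Tatar, \emph{Higher-dimensional study of
extensions via torsors}, Ann. Mat. Pura Appl. 197 (2018).

\bibitem{Br} L.~Breen, \emph{Extensions of abelian sheaves and
Eilenberg--MacLane algebras}, Invent. Math. 9 (1969), 15--44.

\bibitem{Bro} K.~S.~Brown, \emph{The geometry of rewriting systems: a proof
of the Anick--Groves--Squier theorem}, in: Algorithms and Classification in
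Combinatorial Group Theory, MSRI Publ. 23, Springer, 1992.

\bibitem{CT} J.~Commelin and A.~Topaz, \emph{Abstraction boundaries and spec
driven development in pure mathematics}, Bull. Amer. Math. Soc. 61 (2024).

\bibitem{EM51} S.~Eilenberg and S.~Mac~Lane, \emph{Homology theories for
multiplicative systems}, Trans. Amer. Math. Soc. 71 (1951), 294--330.

\bibitem{EM53} S.~Eilenberg and S.~Mac~Lane, \emph{On the groups $H(\Pi,n)$,
I and II}, Ann. of Math. 58 (1953), 55--106, and 60 (1954), 49--139.

\bibitem{FLS} V.~Franjou, J.~Lannes and L.~Schwartz, \emph{Autour de la
cohomologie de Mac~Lane des corps finis}, Invent. Math. 115 (1994), 513--538.

\bibitem{Gr} P.~A.~Grillet, \emph{The Cohomology of Commutative Semigroups:
An Overview}, Lecture Notes in Math. 2307, Springer, 2022.

\bibitem{SGA} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie
alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer, 1972.

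\bibitem{KP} R.~Kurdiani and T.~Pirashvili, \emph{Functor homology and
homology of commutative monoids}, Semigroup Forum 92 (2016).

\bibitem{ML} S.~Mac~Lane, \emph{Homologie des anneaux et des modules},
Colloque de topologie alg\'ebrique, Louvain, 1956, 55--80.

\bibitem{M} M.~Markl, \emph{A resolution (minimal model) of the PROP for
bialgebras}, J. Pure Appl. Algebra 205 (2006), 341--374; arXiv:math/0209007.

\bibitem{MV} M.~Markl and A.~A.~Voronov, \emph{PROPped-up graph cohomology},
in: Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. 270,
Birkh\"auser, 2009.

\bibitem{Sch} P.~Scholze, \emph{Lectures on Condensed Mathematics} (joint
work with D.~Clausen), Bonn, 2019.

\bibitem{Sk} E.~Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint},
Trans. Amer. Math. Soc. 358 (2006), 115--129.

\end{thebibliography}

\end{document}
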